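# Moving-frame Feynman–Kac formulas for Pauli–Fierz fiber Hamiltonians, and finite effective mass at every coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Hiroshima's functional integral for $e^{-tH(P)}$ to a family of formulas indexed by a velocity $|v|<1$, and prove a pathwise bound on the resulting complex action. This turns the inequality $E(P)\ge E(0)$ into an explicit strict inequality for every $P\neq0$. We deduce that the effective mass exists and is finite, prove a nondegenerate invariance principle for Hiroshima's path measures, and decide existence and uniqueness of ground states at small nonzero momentum. All results hold for every coupling constant and require no infrared cutoff.

## 1. Setting and results

### 1.1 The model

The source paper is cited as [H]. Let $d\ge2$ and $e\in\mathbb R$, let $\hat\varphi$ be real and even, and put $g=e\hat\varphi/|k|^{1/2}$. We always assume
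$$g,\ |k|^{-1/2}g\in L^2(\mathbb R^d).$$
Hypothesis **(A)** of [H] requires in addition $|k|g\in L^2$.

Let $\mathfrak h=\{f\in L^2(\mathbb R^d;\mathbb C^d):k\cdot f(k)=0\}$. Polarization vectors identify it with the one-photon space of [H]. Let $\mathcal F$ be the Fock space over $\mathfrak h$, with vacuum $\Omega$ and number operator $N$. Inner products are antilinear in the first slot, and $a(f)$ is antilinear in $f$.

For $u\in\mathbb R^d$ put $G_u(k)=g(k)(u-(u\cdot\hat k)\hat k)$, where $\hat k=k/|k|$. Write $G_\mu$ when $u$ is the $\mu$-th basis vector. These functions are real and even, and $\sum_\mu k_\mu G_\mu=0$.

Let $\omega(k)=|k|+\nu$ with $\nu\in[0,1]$. The model of [H] is $\nu=0$; positive $\nu$ is auxiliary. Set
$$H_f=d\Gamma(\omega),\quad P_f=d\Gamma(k),\quad A_\mu=\tfrac1{\sqrt2}\big(a(G_\mu)+a^*(G_\mu)\big),\quad \Pi(P)=P-P_f-A.$$
The fiber Hamiltonian $H(P)$ is the operator of the closed form
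$$q_P[\psi]=\tfrac12\sum_\mu\|\Pi_\mu(P)\psi\|^2+\|H_f^{1/2}\psi\|^2,\qquad \mathcal Q=D(|P_f|)\cap D(H_f^{1/2}).$$
Under (A), with $\nu=0$, it is the operator of [H]. Put
$$E(P)=\inf\sigma(H(P)),\qquad \gamma=\sum_\mu\|G_\mu\|^2=(d-1)\|g\|^2,\qquad \kappa=\|\omega^{-1/2}g\|^2 .$$

### 1.2 Best previous results

This account is from memory, and the claims of novelty are relative to it.

* **Functional integrals.** The main theorem of [H], Theorem 3.3, represents $e^{-tH(P)}$ with $P$ entering only through the phase $e^{iP\cdot b_t}$. Spin was added in [HL, GMM], and singular coefficients were treated for the full Hamiltonian in [Ma].
* **Energy.** At arbitrary coupling one knows $0\le E(P)-E(0)\le P^2/2$ [H, LMS]. I know no proof at arbitrary coupling that $P=0$ is the only minimum.
* **Effective mass.** Existence and finiteness without infrared cutoff are known for small coupling [BCFS, C, FP].
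* **Ground states.** At $P=0$ and arbitrary coupling, the ground state is unique [H] and exists [HS]. For infrared-singular form factors there is none at points where $\nabla E(P)$ exists and is nonzero [HH]. Near $P=0$, that condition was verified only for small coupling.
* **Path measures.** Central limit theorems are known for linearly coupled models, for example [BS]. Measures with double stochastic integrals were constructed with a confining potential in [BH].

### 1.3 New results

Let $b$ be standard Brownian motion in $\mathbb R^d$, with law $\mathbb P$. Fix $v\in\mathbb R^d$ with $|v|<1$, and put
$$z_s=b_s+ivs,\qquad \omega_v=\omega-v\cdot k\ \ge(1-|v|)\omega,\qquad G_{\mu,s}=e^{ik\cdot b_s}G_\mu .$$
Define the Itô integrals
$$X_t=\sum_\mu\int_0^te^{-(t-s)\omega_v}G_{\mu,s}\,dz^\mu_s,\qquad \tilde X_t=\sum_\mu\int_0^te^{-s\omega_v}G_{\mu,s}\,d\bar z^\mu_s,$$
$$S^v_t=\frac{\gamma t}4+\frac12\sum_\mu\int_0^t\langle G_{\mu,s},X_s\rangle\,dz_s^\mu .$$
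On the linearly independent vectors $\operatorname{Exp}(f)=\bigoplus_n f^{\otimes n}/\sqrt{n!}$ define
$$W^v_t\operatorname{Exp}(f)=e^{-c_t}\operatorname{Exp}(f_t),$$
$$c_t=S^v_t+\tfrac i{\sqrt2}\langle\tilde X_t,f\rangle,\qquad f_t=e^{-ik\cdot b_t}\Big(e^{-t\omega_v}f-\tfrac i{\sqrt2}X_t\Big).$$

**Theorem 1 (moving-frame formula).** Let $|v|<1$ and $t\ge0$.

(a) Almost surely $W_t^v$ extends to a bounded operator of norm at most $\exp(\frac t2\|\omega_v^{-1/2}G_v\|^2)$. For all $P\in\mathbb R^d$ and $\Phi\in\mathcal F$,
$$e^{-tH(P)}\Phi=e^{-t(v\cdot P-v^2/2)}\;\mathbb E\big[e^{i(P-v)\cdot b_t}\,W^v_t\Phi\big].\tag{1}$$

(b) Almost surely $S_t^0\ge0$ and
$$\operatorname{Re}S^v_t\ \ge\ (1-v^2)S^0_t-tv^2\kappa .\tag{2}$$

Hiroshima's formula is the case $v=0$ of (1), under (A); see the end of §4. For $v\ne0$, formula (1) extracts exponential decay from the phase $e^{iP\cdot b_t}$. Inequality (2) shows that the cost is only of order $v^2$.

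**Theorem 2 (strict diamagnetic inequality).** Let $M=1+2E(0)+2\kappa$. Then $M\le1+\gamma/2+2\kappa$, and for every $P$,
$$E(P)-E(0)\ \ge\ \begin{cases}P^2/(2M),&|P|\le M,\\ |P|-M/2,&|P|\ge M.\end{cases}\tag{3}$$

For $g=0$ and $\nu=0$ we have $E(P)=\inf_K\{\frac12(P-K)^2+|K|\}$, so (3) is then an equality for all $P$.

**Theorem 3 (effective mass and diffusion).** Assume (A) and $\nu=0$.

(a) There is a real symmetric matrix $D$ with $M^{-1}\le D\le1$ such that
$$E(P)=E(0)+\tfrac12P\cdot DP+o(P^2)\qquad(P\to0).$$
If $g$ is radial and nonzero, then $D=m_{\rm eff}^{-1}$ is scalar and $1<m_{\rm eff}\le M$.

(b) Let $d\mu_t=e^{-S^0_t}d\mathbb P/\mathbb E[e^{-S_t^0}]$, the measures of [H, Corollary 4.5] at $P=0$. As $t\to\infty$, the law of $(t^{-1/2}b_{ts})_{0\le s\le1}$ under $\mu_t$ converges weakly on $C([0,1];\mathbb R^d)$ to Brownian motion with covariance $D$.

**Theorem 4 (ground states at nonzero momentum).** Assume (A), $\nu=0$, and $g$ radial. There is $p_0>0$ such that, for every $0<|P|<p_0$, the operator $H(P)$ has a ground state if and only if $g/|k|\in L^2$. When it exists, the ground state is unique and not orthogonal to $\Omega$.

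**Example.** Take $d=3$, $\hat\varphi=(2\pi)^{-3/2}1_{|k|\le\Lambda}$, and any $e\ne0$ and $\Lambda>0$. Then
$$1<m_{\rm eff}\le1+\frac{e^2\Lambda}{\pi^2}+\frac{e^2\Lambda^2}{4\pi^2},$$
and near the origin $H(P)$ has a ground state exactly when $P=0$.

**Scope.** The particle is spinless, as in the main theorem of [H]. The number $p_0$ is not explicit. I do not prove that $E$ is $C^2$ near $0$, which is known at small coupling.

**Inputs and credit.** Apart from textbook facts, the proofs use one cited result, and only for Theorems 3 and 4:

> **(U)** [H, Corollary 3.6 and the proof of Corollary 3.8] Under (A), with $\nu=0$, a ground state of $H(0)$, if it exists, is unique up to a scalar and not orthogonal to $\Omega$.

The imaginary shift $b\to z$ is inspired by McBryan–Spencer [MS]. Itô calculus on exponential vectors follows [GMM]. Section 5 adapts the infrared idea of [HS] to $P\neq0$ and uses a compactness argument in the style of [G]. Section 7 is in the spirit of [KV], and §8 simplifies an argument of [HH].

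## 2. Preliminaries

The standard bound
$$\|a^\#(f)\psi\|\le\|(1+\omega^{-1})^{1/2}f\|\,\|(H_f+1)^{1/2}\psi\|$$
shows that $(q_P+1)^{1/2}$ is equivalent to the natural norm of $\mathcal Q$. Thus $q_P$ is closed. As forms on $\mathcal Q$,
$$q_{P+y}=q_P+y\cdot\Pi(P)+y^2/2.\tag{4}$$
Also $0\le E(P)\le q_P[\Omega]=P^2/2+\gamma/4$, which gives the stated bound on $M$.

Call a function *regular* if it vanishes outside a compact subset of $\mathbb R^d\setminus\{0\}$. Let $\mathcal E$ be the span of the $\operatorname{Exp}(f)$ with regular $f\in\mathfrak h$. It is dense in $\mathcal F$.

Put $g_n=g1_{\{1/n\le|k|\le n\}}$. By the standard bound, $\Pi^{(n)}(P)\to\Pi(P)$ in $B(\mathcal Q,\mathcal F)$. Hence $H^{(n)}(P)\to H(P)$ in $B(\mathcal Q,\mathcal Q^*)$, and for $\alpha>0$,
$$(H^{(n)}(P)+\alpha)^{-1}\to(H(P)+\alpha)^{-1}\quad\text{in }B(\mathcal F,\mathcal Q).\tag{5}$$
In particular the semigroups converge and $E^{(n)}(P)\to E(P)$.

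## 3. Proof of Theorem 1(a)

First let $g$ and $f$ be regular, with supports in a compact set $K\subset\mathbb R^d\setminus\{0\}$. Let $\mathfrak h_K$ consist of the functions in $\mathfrak h$ supported in $K$.

On the Fock space over $\mathfrak h_K$, the operators $\Pi_\mu(P)$, $A_\mu$ and $d\Gamma(\omega_v)$ are bounded from $D(N^{j+1})$ to $D(N^j)$ for each $j$. The map $\operatorname{Exp}:\mathfrak h_K\to D(N^j)$ is entire, with derivatives bounded on bounded sets. Its derivative in direction $h$ is $a^*(h)\operatorname{Exp}(f)$. The Hilbert-space Itô formula therefore applies in each $D(N^j)$.

Since $\sum k_\mu G_\mu=0$, the integral defining $X_t$ has no Itô–Stratonovich correction. In Stratonovich form,
$$df_t=-\omega_vf_t\,dt-i\sum_\mu k_\mu f_t\circ db^\mu_t-\tfrac i{\sqrt2}\sum_\mu G_\mu\,dz_t^\mu,\qquad dc_t=\tfrac i{\sqrt2}\sum_\mu\langle G_\mu,f_t\rangle\circ dz^\mu_t .$$
For the second equation, note that the correction term is
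$$\tfrac12\sum_\mu\tfrac i{\sqrt2}\big\langle G_\mu,-ik_\mu f_t-\tfrac i{\sqrt2}G_\mu\big\rangle=\gamma/4.$$

Put $Y_t=e^{i(P-v)\cdot b_t}W_t^v\Phi$ with $\Phi=\operatorname{Exp}(f)$, and put $L=d\Gamma(\omega_v)-v\cdot A$. Use the identities
$$a(h)\operatorname{Exp}(f)=\langle h,f\rangle\operatorname{Exp}(f),\qquad d\Gamma(m)\operatorname{Exp}(f)=a^*(mf)\operatorname{Exp}(f).$$
The chain rule gives
$$dY_t=i\,\Pi(P-v)Y_t\circ db_t-LY_t\,dt .$$
Its Itô form is
$$dY_t=i\,\Pi(P-v)Y_t\cdot db_t-\tilde HY_t\,dt,\qquad \tilde H=\tfrac12\Pi(P-v)^2+L=H(P)-v\cdot P+\tfrac12v^2.\tag{6}$$
By linearity this holds for all $\Phi\in\mathcal E$, and $Y_t\in\mathcal E$.

The $\Pi_\mu$ are symmetric, so $d\|Y_t\|^2=-2\langle Y_t,LY_t\rangle\,dt$. Completing the square gives $L\ge-\frac12\|\omega_v^{-1/2}G_v\|^2$. This proves the norm bound almost surely for each $\Phi\in\mathcal E$. Since $W_t^v\operatorname{Exp}(f)$ is continuous in $f$ for each path, a countable dense set of $f$'s and coefficients yields the operator bound.

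For $\Psi\in D(H(P))$, equation (6) shows that $s\mapsto\langle e^{-(t-s)\tilde H}\Psi,Y_s\rangle$ is a local martingale on $[0,t]$. It is bounded, hence a martingale. Therefore $\mathbb EY_t=e^{-t\tilde H}\Phi$, which is (1).

For general $g$, use $g_n$. By the Itô isometry the corresponding $X_t,\tilde X_t,S_t^v$ converge in $L^2(\mathbb P)$, hence almost surely along a subsequence. Along it, $W_t^v$ converges on all exponential vectors. The norm bound passes to the limit, and (1) follows from (5) and dominated convergence. ∎

We record two consequences of (6) at $v=0$.

**Several times.** Let $0=t_0\le\dots\le t_m=t$. Run the same argument with $P=P_j$ on $[t_{j-1},t_j]$. It gives
$$\mathbb E\Big[e^{i\sum_jP_j\cdot(b_{t_j}-b_{t_{j-1}})}e^{-S_t^0}\Big]=\big\langle\Omega,e^{-(t_m-t_{m-1})H(P_m)}\cdots e^{-t_1H(P_1)}\Omega\big\rangle,\tag{7}$$
as in [H, Theorem 4.3].

**For regular $g$, the space $(H(P)+1)\mathcal E$ is dense.** If $\chi$ is orthogonal to it, (6) makes $e^{-t}\langle\chi,Y_t\rangle$ a bounded martingale. It tends to zero because $\|Y_t\|\le\|\Phi\|$. Hence $\langle\chi,\Phi\rangle=0$ for all $\Phi\in\mathcal E$, so $\chi=0$.

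## 4. Proofs of Theorem 1(b) and Theorem 2

**Lemma 5.** Let $a\in(-1,1)$, $\lambda\in\mathbb R$ and $J,\rho\in\mathbb C^d$. Put $B=|J|^2-|\rho|^2+2i\operatorname{Re}(\bar J\cdot\rho)$. Then
$$\operatorname{Re}\frac{B}{1+(\lambda+ia)^2}\ \ge\ \frac{1-a^2}{1+\lambda^2}|J|^2-\frac2{1-a^2}|\rho|^2 .$$

*Proof.* The case $a=0$ is clear. Otherwise put $\theta=1-a^2$, $x=\lambda^2$, $\zeta=\theta+x+2i\lambda a$, and $1/\zeta=\alpha+i\beta$. The left side is at least
$$\alpha|J|^2-2|\beta||J||\rho|-\alpha|\rho|^2.$$
Using $1+x-\theta(\theta+x)=a^2(1+\theta+x)$, we compute
$$\delta:=\alpha-\frac\theta{1+x}=\frac{a^2\,[\theta+x+(\theta-x)^2]}{(1+x)|\zeta|^2}>0$$
and
$$\alpha+\frac{\beta^2}\delta=\frac{|\zeta|^{-2}-\alpha\theta/(1+x)}{\delta}=\frac{1+\theta+x}{\theta+x+(\theta-x)^2}\le1+\frac1\theta\le\frac2\theta .$$
Conclude with $\delta|J|^2-2|\beta||J||\rho|\ge-\beta^2|\rho|^2/\delta$. ∎

By the approximations of §§2–3, it suffices to prove (2) and (3) for regular $g$. We assume this for the rest of the section.

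### Proof of Theorem 1(b)

Fix $t$. Put
$$Z_s=\sum_\mu\int_0^{s\wedge t}G_{\mu,s'}\,db_{s'}^\mu,\qquad r_s=1_{[0,t]}(s)\,e^{ik\cdot b_s}G_v.$$
In this proof only, continue $X$ by $X_s=e^{-(s-t)\omega_v}X_t$ for $s>t$ and by $0$ for $s<0$. Then $X$ is continuous, decays exponentially, and satisfies
$$dX=-\omega_vX\,ds+dZ+ir\,ds.$$
Itô's formula gives
$$\|X_t\|^2+2\int_0^t\|\omega_v^{1/2}X_s\|^2ds=\gamma t+2\operatorname{Re}\int_0^t\langle dZ_s,X_s\rangle-2\operatorname{Re}\int_0^ti\langle r_s,X_s\rangle\, ds .$$
The left side equals $2\int_0^\infty\|\omega_v^{1/2}X_s\|^2ds$. Comparing with the definition of $S_t^v$, we obtain
$$\operatorname{Re}S_t^v=\frac12\int_0^\infty\|\omega_v^{1/2}X_s\|^2ds+\operatorname{Re}\int_0^\infty i\langle r_s,X_s\rangle\,ds.\tag{8}$$

Take Fourier transforms in time:
$$J(k,\lambda)=\frac1{\sqrt{2\pi}}\int_0^te^{-i\lambda s}dZ_s(k),\qquad\rho(k,\lambda)=\frac1{\sqrt{2\pi}}\int_0^te^{-i\lambda s}r_s(k)\,ds .$$
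The first integral is defined pathwise by integration by parts, and it does not depend on $v$. The transform of $X$ is $(J+i\rho)/(\omega_v+i\lambda)$.

Since $|J+i\rho|^2+2i\bar\rho\cdot(J+i\rho)=B$, Plancherel's theorem turns (8) into the absolutely convergent integral
$$\operatorname{Re}S^v_t=\frac12\iint\operatorname{Re}\frac B{\omega_v+i\lambda}\,dk\,d\lambda .$$
The $G_\mu$ are real and even, so $(k,\lambda)\mapsto(-k,-\lambda)$ conjugates both $J$ and $\rho$. It therefore leaves $B$ unchanged. Averaging over this reflection gives
$$\operatorname{Re}S^v_t=\frac12\iint\operatorname{Re}\frac{\omega B}{\omega^2+(\lambda+iv\cdot k)^2}\,dk\,d\lambda .\tag{9}$$

When $v=0$, both $X_s$ and $G_{\mu,s}$ satisfy $f(-k)=\overline{f(k)}$, so $S^0_t$ is real. Hence
$$S_t^0=\frac12\iint\frac{\omega|J|^2}{\omega^2+\lambda^2}\,dk\,d\lambda\ge0.\tag{10}$$

Apply Lemma 5 in (9), with $a=v\cdot k/\omega$ and with $\lambda/\omega$ in place of $\lambda$. Since $a^2\le(v\cdot\hat k)^2\le v^2$,
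$$\operatorname{Re}S_t^v\ge(1-v^2)S_t^0-\iint\frac{|\rho|^2}{\omega(1-a^2)}\,dk\,d\lambda .$$
Finally,
$$\int|\rho|^2d\lambda=tg^2\big(v^2-(v\cdot\hat k)^2\big)\le tg^2v^2(1-a^2).$$
This proves (2). ∎

### Proof of Theorem 2

For regular $f$, the definition of $W_t^v$ gives
$$|\langle\operatorname{Exp}(f),W_t^v\operatorname{Exp}(f)\rangle|\le\exp\big(-\operatorname{Re}S_t^v+\|f\|^2+\|f\|(\|X_t\|+\|\tilde X_t\|)\big).$$

The $ds$-parts of $X_t$ and $\tilde X_t$ have norm at most $\|G_v/\omega_v\|<\infty$. By stochastic Fubini their $db$-parts are, for $\tau=t$ and $\tau=0$ respectively,
$$\int_0^te^{-|\tau-s|\omega_v}dZ_s=\sqrt{\frac2\pi}\int e^{i\lambda\tau}\frac{\omega_v}{\omega_v^2+\lambda^2}\,J\,d\lambda .$$
By Cauchy–Schwarz, the squared norm of this vector is at most $2\iint\omega_v|J|^2/(\omega_v^2+\lambda^2)$. This is at most $C_vS_t^0$, by (10) and $(1-|v|)\omega\le\omega_v\le2\omega$. Thus
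$$\|X_t\|+\|\tilde X_t\|\le C\big(1+(S_t^0)^{1/2}\big).$$

Fix $0<\theta<1-v^2$. By (2),
$$|\langle\operatorname{Exp}(f),W_t^v\operatorname{Exp}(f)\rangle|\le C'e^{tv^2\kappa}e^{-\theta S_t^0},$$
with $C'$ independent of $t$ and of the path. Jensen's inequality and (1) give
$$\mathbb Ee^{-\theta S_t^0}\le\big(\mathbb Ee^{-S_t^0}\big)^\theta=\langle\Omega,e^{-tH(0)}\Omega\rangle^\theta\le e^{-t\theta E(0)}.$$
Inserting these bounds in (1), we obtain for all $t$
$$\langle\operatorname{Exp}(f),e^{-tH(P)}\operatorname{Exp}(f)\rangle\le C'\exp\big(-t\,[\,v\cdot P-\tfrac12v^2-v^2\kappa+\theta E(0)\,]\big).$$

So the spectral measure of $\operatorname{Exp}(f)$ vanishes below the number in square brackets. These vectors are total, so $E(P)$ is at least that number. Letting $\theta\uparrow1-v^2$ gives
$$E(P)-E(0)\ge v\cdot P-\tfrac12Mv^2.$$
The supremum over $|v|<1$ is (3). ∎

**Comparison with [H].** Let $v=0$, and put
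$$j_sf=e^{-is\lambda}\Big(\frac{\omega}{\pi(\omega^2+\lambda^2)}\Big)^{1/2}f,\qquad \mathcal K=\int_0^tj_s\,dZ_s.$$
Then $j_t^*\mathcal K=X_t$ and $j_0^*\mathcal K=\tilde X_t$, and $\|\mathcal K\|^2=4S_t^0$ by (10). Evaluation on exponential vectors gives
$$W_t^0=e^{-ib_t\cdot P_f}\,\Gamma(j_t)^*\,e^{-i(a(\mathcal K)+a^*(\mathcal K))/\sqrt2}\,\Gamma(j_0).$$
This identity extends to general $g$ by the approximation in §3. Taking adjoints in (1) and replacing $b$ by $-b$ gives the formula for $e^{-tH(P)}$ in [H, Theorem 3.3].

## 5. Infrared bounds and compactness

Constants $C$ in this section do not depend on $\nu\in[0,1]$ or on $|P|\le\frac14$.

By Theorem 2, the right side of (4) is at least $E(0)$ for all $y$. Taking the discriminant gives, for all $P$, all $\phi\in\mathcal Q$ and all unit vectors $u$,
$$|\langle\phi,u\cdot\Pi(P)\phi\rangle|^2\le2\|\phi\|^2\big(q_P[\phi]-E(0)\|\phi\|^2\big).\tag{11}$$
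By (4) and (11), $P\mapsto(2q_P[\phi]-2E(0))^{1/2}$ is $1$-Lipschitz when $\|\phi\|=1$. So is its infimum $(2E(P)-2E(0))^{1/2}$, which vanishes at $0$. This recovers the known bounds
$$E(P)-E(0)\le P^2/2,\qquad E(P)-E(P-k)\le|P||k|.\tag{12}$$

For the rest of this section let $|P|\le\frac14$, and put
$$T=H(P)-E(P),\qquad R(k)=\big(H(P-k)+\omega(k)-E(P)\big)^{-1}\quad(k\ne0).$$
We write $T[\phi]=\|T^{1/2}\phi\|^2$. From (12) and the identity $q_{P-k}=\frac12q_P+\frac12q_{P-2k}-\frac12k^2$ we get
$$\|R(k)\|\le2/\omega(k)\ \text{ for all }k\neq 0,\qquad R(k)^{-1}\ge\tfrac12\big(T+\omega(k)\big)\ \text{ for }|k|\le\tfrac12.\tag{13}$$

Let $(a(k)\psi)^{(n)}=\sqrt{n+1}\,\psi^{(n+1)}(k,\cdot)$. For $\psi\in D(H_f^{1/2})$ this defines $a(k)\psi\in\mathbb C^d\otimes\mathcal F$ for almost every $k$, and $\int\omega\|a(k)\psi\|^2dk=\|H_f^{1/2}\psi\|^2$.

**Lemma 6 (pull-through formula).** If $\psi\in D(H(P))$ and $T\psi\in D(H_f^{1/2})$, then for almost every $k$,
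$$a(k)\psi=R(k)a(k)T\psi+F_\psi(k),\qquad F_\psi(k):=\tfrac1{\sqrt2}\sum_\mu G_\mu(k)\otimes R(k)\Pi_\mu(P)\psi.\tag{14}$$

*Proof.* Put $\eta=(H(P)+1)\psi$ and $R_1(k)=(H(P-k)+\omega(k)+1)^{-1}$. It suffices to show
$$a(k)\psi=R_1(k)a(k)\eta+\tfrac1{\sqrt2}\sum_\mu G_\mu(k)\otimes R_1(k)\Pi_\mu(P)\psi,\tag{15}$$
since applying $R_1(k)^{-1}$ and rearranging gives (14).

For regular $g$ and $\psi\in\mathcal E$, equation (15) follows from $\sum k_\mu G_\mu=0$ and the commutation relations
$$a(k)\Pi_\mu(P)=\Pi_\mu(P-k)a(k)-G_\mu(k)/\sqrt2,\qquad a(k)H_f=(H_f+\omega(k))a(k).$$

Each of the three terms in (15) has $L^2(\omega\,dk)$-norm at most $C\|\eta\|$. For the first and last this is immediate. For the middle one, $R_1(k)^2\le R_1(k)\le(H_f+\omega(k)+1)^{-1}$ gives
$$\int\omega\|R_1(k)a(k)\eta\|^2dk\le\int\omega\|a(k)(H_f+1)^{-1/2}\eta\|^2dk\le\|\eta\|^2.$$
Since $(H(P)+1)\mathcal E$ is dense, (15) holds for all $\eta\in D(H_f^{1/2})$.

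For general $g$, fix $\eta$ and use $g_n$. By (5), the left side of (15) converges in $L^2(\omega\,dk)$ and the right side converges for almost every $k$. ∎

**Lemma 7.** Let $\psi$ be a normalized ground state of $H(P)$. For $\phi\in\mathcal Q$ and $|u|=1$,
$$|\langle\phi,u\cdot\Pi(P)\psi\rangle|^2\le T[\phi]+P^2\|\phi\|^2.\tag{16}$$
Moreover, for almost every $k$,
$$\|a(k)\psi\|^2\le Cg(k)^2\Big(\frac1{\omega(k)}+\frac{P^2}{\omega(k)^2}\Big).\tag{17}$$

*Proof.* Let $y>|P|$. By (4), Theorem 2 and (12), we have $\pm y\,u\cdot\Pi(P)\le T+y^2$ as forms. Hence
$$y|\langle\phi,u\cdot\Pi(P)\psi\rangle|\le\|(T+y^2)^{1/2}\phi\|\,\|(T+y^2)^{1/2}\psi\|=y\|(T+y^2)^{1/2}\phi\|.$$
Divide by $y$ and let $y\downarrow|P|$. This gives (16).

For $|k|\le\frac12$, take $\phi=R(k)\chi$ with $\|\chi\|=1$. By (13), $T[\phi]\le4/\omega$ and $\|\phi\|\le2/\omega$. Thus
$$\|R(k)\Pi_\mu(P)\psi\|^2\le4/\omega+4P^2/\omega^2.$$
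For $|k|\ge\frac12$ the same quantity is at most $8E(P)/\omega^2\le C/\omega$. Now use (14) with $T\psi=0$. ∎

**Lemma 8.** Let $\psi_n$ be unit vectors associated with parameters $(P_n,\nu_n)$, with $q_{P_n}[\psi_n]$ bounded. Suppose that $a(\cdot)\psi_n-F_{\psi_n}\to0$ in $L^2(dk)$, and that $\|F_{\psi_n}(k)\|\le F(k)$ for a fixed $F\in L^2$. Then $(\psi_n)$ has a norm-convergent subsequence.

*Proof.* Given $\varepsilon>0$, choose a compact $K\subset\mathbb R^d\setminus\{0\}$ with $\|F1_{K^c}\|<\varepsilon$.

On $K$, the operators $R(k)$ and $\Pi_\mu(P)R(k)$ are bounded uniformly in the parameters. For the latter, use
$$q_{P-k}[R(k)\chi]\le\langle\chi,R(k)\chi\rangle+E(P)\|R(k)\chi\|^2.$$
The identity
$$R(k)-R(k')=R(k)\big[(k-k')\cdot\Pi(P)+\tfrac12(k'^2-k^2)+|k'|-|k|\big]R(k')$$
then shows that $R$ is uniformly Lipschitz on $K$.

Partition $K$ into finitely many Borel sets $K_j$ of small diameter. Let $p$ be the orthogonal projection in $\mathfrak h$ onto the span of the vectors $1_{K_j}G_\mu$. For a fine enough partition, every $F_{\psi_n}$ lies within $2\varepsilon$ of $\operatorname{Ran}p\otimes\mathcal F$. Since $1-\Gamma(p)\le d\Gamma(1-p)$,
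$$\limsup_n\|(1-\Gamma(p))\psi_n\|\le\limsup_n\|((1-p)\otimes1)\,a(\cdot)\psi_n\|\le2\varepsilon .$$
Also $\limsup_n\|N^{1/2}\psi_n\|\le\|F\|$, and $\Gamma(p)1_{\{N\le l\}}$ has finite rank for each $l$. Hence the sequence is totally bounded. ∎

From now on we display $\nu$ as a superscript. Quantities without it refer to $\nu=0$.

**Proposition 9.**

(a) For $\nu>0$ and $|P|\le\frac14$, the operator $H^\nu(P)$ has a ground state.

(b) Let $\psi_n$ be normalized ground states of $H^{\nu_n}(P_n)$, where $|P_n|\le\frac14$, $\nu_n\ge0$ and $(P_n,\nu_n)\to(P,0)$. Suppose that $P_n^2=O(\nu_n)$ or that $g/|k|\in L^2$. Then a subsequence converges in norm to a ground state of $H(P)$.

*Proof.* (a) Take unit vectors $\psi_n\in\operatorname{Ran}1_{[0,1/n]}(T^\nu)$. Then
$$\int\|R^\nu(k)a(k)T^\nu\psi_n\|^2dk\le4\nu^{-3}\|(H_f^\nu)^{1/2}T^\nu\psi_n\|^2\le4\nu^{-3}\frac{E^\nu(P)+1}{n^2}.$$
Lemmas 6 and 8 apply with $F=C|g|/\nu$. Since $T^\nu$ is closed, any limit point lies in its kernel.

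(b) By (17), Lemma 8 applies with $F=C'|g||k|^{-1/2}$ in the first case, and with $F=C|g|(|k|^{-1/2}+|k|^{-1})$ in the second.

Testing with vectors in the form core $\mathcal Q\cap D(N^{1/2})$ gives $\limsup E^{\nu_n}(P_n)\le E(P)$. By (4), $q_P[\psi_n]\le E^{\nu_n}(P_n)+o(1)$. Lower semicontinuity of $q_P$ shows that the limit is a ground state. ∎

Taking $P_n=0$ recovers the existence result of [HS]: $H(0)$ has a normalized ground state $\psi_0$.

## 6. Proof of Theorem 3(a)

Assume (A) from now on. Write $T=H(0)-E(0)$ and $\Pi=\Pi(0)$. By (U), $\ker T=\mathbb C\psi_0$.

By (16) at $P=0$ and the Riesz theorem, there is a unique $\xi_P\perp\psi_0$, linear in $P$, such that
$$\langle\phi,P\cdot\Pi\psi_0\rangle=\langle T^{1/2}\phi,\xi_P\rangle\qquad(\phi\in\mathcal Q).\tag{18}$$
Define the real symmetric matrix $D\le1$ by
$$P\cdot DP=P^2-2\|\xi_P\|^2.$$
For $\psi=c\psi_0+\phi\in\mathcal Q$ with $\phi\perp\psi_0$, equations (4) and (18) give
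$$q_P[\psi]-E(0)\|\psi\|^2=T[\phi]+2\operatorname{Re}\big(c\langle T^{1/2}\phi,\xi_P\rangle\big)+\langle\phi,P\cdot\Pi\phi\rangle+\tfrac12P^2\|\psi\|^2.\tag{19}$$

**Upper bound.** Given $\delta>0$, choose $\phi_\mu\in\mathcal Q$ orthogonal to $\psi_0$ with $\|T^{1/2}\phi_\mu-\xi_{e_\mu}\|\le\delta$. Take $c=1$ and $\phi=-\sum P_\mu\phi_\mu$ in (19). This gives
$$E(P)-E(0)\le\tfrac12P\cdot DP+d\delta^2P^2+O_\delta(|P|^3).$$

**Lower bound.** Let $\|\psi\|=1$ and $x=T[\phi]^{1/2}$. By (11), the right side of (19) is at least
$$x^2-2x\big(\|\xi_P\|+|P|\|\phi\|\big)+P^2/2.$$
Minimizing over $x$ gives
$$q_P[\psi]-E(0)\ge\tfrac12P^2-\big(\|\xi_P\|+|P|\,\|\phi\|\big)^2.\tag{20}$$

Fix $\varepsilon\in(0,1)$. Let $\psi_P$ be a normalized ground state of $H^\nu(P)$ with $\nu=\varepsilon P^2$. By Proposition 9(b) and (U), the component of $\psi_P$ orthogonal to $\psi_0$ tends to zero as $P\to0$. Since $E^\nu(P)\ge q_P[\psi_P]$, inequality (20) gives
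$$E^{\varepsilon P^2}(P)\ge E(0)+\tfrac12P\cdot DP-o(P^2).\tag{21}$$

It remains to remove $\nu$. Since $q_P^\nu=q_P+\nu N$, the function $\nu\mapsto E^\nu(P)$ is concave, nondecreasing, and continuous at $0$. Wherever it is differentiable, the variational principle shows that its derivative equals $\|N^{1/2}\psi\|^2$ for any normalized ground state $\psi$. Integrating (17) over $k$ and then over the parameter gives
$$E^\nu(P)-E(P)\le C\nu\int\frac{g^2}{|k|}\,dk+CP^2\int\frac{g^2}{|k|}\,\frac\nu{|k|+\nu}\,dk .$$
For $\nu=\varepsilon P^2$, dominated convergence shows that the right side is $C\kappa\varepsilon P^2+o(P^2)$.

Combine this with (21). Since $\varepsilon$ and $\delta$ are arbitrary, the expansion follows. Theorem 2 then gives $D\ge M^{-1}$.

If $g$ is radial, rotations make $H(P)$ and $H(OP)$ unitarily equivalent for $O\in SO(d)$. So $D$ is scalar. If $D=1$, then $\Pi\psi_0=0$ by (18). Equation (14) then gives $a(k)\psi_0=0$, so $\psi_0\in\mathbb C\Omega$. Hence $A\Omega=0$, that is, $g=0$. ∎

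## 7. Proof of Theorem 3(b)

Fix $P\in\mathbb R^d$. Put $\sigma=\frac12P\cdot DP$ and $\pi_0=|\psi_0\rangle\langle\psi_0|$, and let
$$L_\varepsilon=\varepsilon^{-2}\big(H(\varepsilon P)-E(0)\big)\ge0.$$
We claim that, for every $s>0$,
$$e^{-sL_\varepsilon}\to e^{-s\sigma}\pi_0\quad\text{strongly as }\varepsilon\to0.\tag{22}$$

Let $\alpha>0$ and $\eta\in\mathcal F$. Put $\chi_\varepsilon=(L_\varepsilon+\alpha)^{-1}\eta$ and $\zeta_\varepsilon=\varepsilon^{-1}T^{1/2}\chi_\varepsilon$. For all $\phi\in\mathcal Q$,
$$\varepsilon^{-1}\langle T^{1/2}\phi,\zeta_\varepsilon\rangle+\varepsilon^{-1}\langle P\cdot\Pi\phi,\chi_\varepsilon\rangle+(\tfrac12P^2+\alpha)\langle\phi,\chi_\varepsilon\rangle=\langle\phi,\eta\rangle.\tag{23}$$
We have $\|\chi_\varepsilon\|\le\|\eta\|/\alpha$. Taking $\phi=\chi_\varepsilon$ and using (11) shows that $\zeta_\varepsilon$ is bounded too.

Let $(\chi,\zeta)$ be a weak limit point as $\varepsilon\to0$. We identify it in three steps.

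1. Since $T^{1/2}\chi_\varepsilon\to0$, we have $\chi=c\psi_0$ for some $c$. Also $\zeta\perp\psi_0$.
2. Multiply (23) by $\varepsilon$, pass to the limit, and use (18). This gives $\zeta=-c\xi_P$.
3. With $\phi=\psi_0$, equation (23) reads
$$\langle\xi_P,\zeta_\varepsilon\rangle+(\tfrac12P^2+\alpha)\langle\psi_0,\chi_\varepsilon\rangle=\langle\psi_0,\eta\rangle.$$
In the limit, $c(\sigma+\alpha)=\langle\psi_0,\eta\rangle$.

Thus $(L_\varepsilon+\alpha)^{-1}\to(\sigma+\alpha)^{-1}\pi_0$ weakly. The functions $x\mapsto(x+\alpha)^{-1}$, $\alpha>0$, span a dense subspace of $C_0([0,\infty))$, so (22) holds weakly. Applying this at time $2s$ gives convergence of the norms $\|e^{-sL_\varepsilon}\eta\|$, which proves (22).

**Finite-dimensional distributions.** Let $0=s_0<\dots<s_m=1$. Apply (7) with $t_j=ts_j$ and momenta $P_j/\sqrt t$, and divide by
$$\mathbb Ee^{-S_t^0}=e^{-tE(0)}\langle\Omega,e^{-tT}\Omega\rangle.$$
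By (22) with $\varepsilon=t^{-1/2}$, and because $\langle\Omega,\psi_0\rangle\ne0$,
$$\int e^{i\sum_jP_j\cdot(b_{ts_j}-b_{ts_{j-1}})/\sqrt t}\,d\mu_t\longrightarrow\prod_je^{-(s_j-s_{j-1})P_j\cdot DP_j/2}.$$

**Tightness.** Let $|u|=1$. By (11), the forms $q_0+w\,u\cdot\Pi+w^2/2$, $w\in\mathbb C$, are an entire family of type (B) in Kato's sense. Their semigroups are therefore entire in $w$.

Use (7) with times $0\le r\le s\le t$ and momenta $(0,wu,0)$. Its left side is also entire in $w$, because $S_t^0\ge0$. So the identity holds for complex $w$.

At $w=-iy$ with $y$ real, the form has real part at least $E(0)-y^2/2$. Consequently
$$\int e^{y\,u\cdot(b_s-b_r)}d\mu_t\le|\langle\Omega,\psi_0\rangle|^{-2}\,e^{y^2(s-r)/2}.$$
Taking $y=\pm(s-r)^{-1/2}$ gives $\int|b_s-b_r|^4d\mu_t\le C(s-r)^2$, uniformly in $t$. Kolmogorov's criterion gives tightness of the rescaled paths. ∎

## 8. Proof of Theorem 4

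**The case $g/|k|\in L^2$.** Proposition 9 gives a ground state for every $|P|\le\frac14$.

Suppose that, along some sequence $P_n\to0$, the operators $H(P_n)$ had normalized ground states orthogonal to $\Omega$. By Proposition 9(b), a subsequence would converge to a ground state of $H(0)$ orthogonal to $\Omega$. This contradicts (U).

Hence for small $P$ the functional $\langle\Omega,\cdot\rangle$ is injective on the ground state space. This proves both uniqueness and nonorthogonality.

**The case $g/|k|\notin L^2$.** Since $g$ is radial and in $L^2$,
$$\int_0^\delta g(r)^2r^{d-3}dr=\infty\quad\text{for every }\delta>0.\tag{24}$$
Suppose $\psi$ is a normalized ground state of $H(P)$ with $|P|\le\frac14$. We first show that $w:=\langle\psi,\Pi(P)\psi\rangle\in\mathbb R^d$ vanishes.

For unit vectors $n\perp u$ put
$$\chi_r=rR(rn)\,u\cdot\Pi(P)\psi.$$
By (13), $\chi_r$ is bounded in $r$. By (14), $a(k)\psi=F_\psi(k)$, and the $u$-component of $F_\psi(rn)$ is $g(r)\chi_r/(\sqrt2\,r)$.

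The definition of $a(k)$ gives $\int\|(N+1)^{-1/2}a(k)\psi\|^2dk\le1$. Hence, for almost every $n$ and all $u\perp n$,
$$\int_0^1g(r)^2r^{d-3}\|(N+1)^{-1/2}\chi_r\|^2dr<\infty .$$
By (24) there are $r_j\to0$ with $(N+1)^{-1/2}\chi_{r_j}\to0$. Since the $\chi_{r_j}$ are bounded, they tend to zero weakly.

By (4), $R(rn)^{-1}\psi=r\big(1+\frac r2-n\cdot\Pi(P)\big)\psi$. Therefore
$$u\cdot w=\big\langle\big(1+\tfrac{r_j}2-n\cdot\Pi(P)\big)\psi,\ \chi_{r_j}\big\rangle\to0 .$$
Thus $w$ is parallel to almost every $n$. Since $d\ge2$, we get $w=0$.

Now use $\psi$ as a trial vector in (4) with $y=sP$, where $s=1/m_{\rm eff}$. Theorem 3(a) guarantees $s>0$. Since $w=0$,
$$E((1+s)P)-E(P)\le\tfrac12s^2P^2.$$
On the other hand, Theorem 3(a) gives
$$E((1+s)P)-E(P)=\big(s^2+\tfrac12s^3\big)P^2+o(P^2).$$
These are incompatible for all sufficiently small $P\ne0$. ∎
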